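\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bfrac}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[A Short Proof of Large Queue-Number]{A Short Proof that Bounded-Degree Graphs\\ have Large Queue-Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{queue layout, queue-number, regular graph}
\subjclass[2020]{05C62, 05C30}

\begin{abstract}
A short, self-contained proof is given of Wood's theorem that some simple $\Delta$-regular graph on $n$ vertices needs $c\sqrt{\Delta}\,n^{1/2-1/\Delta}$ queues, whenever $\Delta\geq3$, $n$ is large and $\Delta n$ is even. The proof gives $c=1/11$. A variant of it raises the exponent to $1/2-1/(2\Delta-2)$.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this note are finite and simple. A \emph{labelled} $n$-vertex graph has vertex set $\{1,\dots,n\}$. Given a linear order $\prec$ on the vertices of a graph $G$, write $\ell(e)\prec r(e)$ for the \emph{left} and \emph{right} ends of an edge $e$. Edges $e$ and $f$ are \emph{nested} if $\ell(e)\prec\ell(f)$ and $r(f)\prec r(e)$, and a set of edges containing no nested pair is a \emph{queue}. A \emph{$k$-queue layout} of $G$ consists of a vertex order and a partition of $E(G)$ into queues $E_1,\dots,E_k$, some of which may be empty. The least $k$ for which such a layout exists is the \emph{queue-number} of $G$. These notions are due to Heath, Leighton and Rosenberg \cite{HLR,HR}.

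Wood \cite{Wood} showed that no function of the maximum degree bounds the queue-number. Our purpose is to give a simpler proof of his theorem. We state it with an explicit constant, and with the necessary parity condition that is implicit in \cite{Wood}.

\begin{theorem}[\cite{Wood}]
\label{thm:main}
Let $\Delta\geq3$, and let $n$ be sufficiently large in terms of $\Delta$, with $\Delta n$ even. Then some $\Delta$-regular graph on $n$ vertices has queue-number at least $\frac1{11}\sqrt{\Delta}\,n^{1/2-1/\Delta}$.
\end{theorem}

The original proof counts single queues by a doubling recursion, refines this count by the number of edges, maximises a product of binomial coefficients, and sums over the possible sizes of the queues. Here one injection replaces all of these steps: a layout can be recovered once each vertex says in which queues it starts and finishes edges. The original proof also relies on the asymptotic enumeration of regular graphs \cite{BC,McKay,Wormald}, which we replace by a direct construction. The only estimate that we quote is $t!\geq(t/\e)^t$, which follows from $\e^t\geq t^t/t!$.

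Malitz \cite{Malitz} had earlier proved the analogue of Theorem~\ref{thm:main} for book embeddings, and Balogh and Salazar \cite{BS} improved his exponent to $1/2-1/(2\Delta-2)$. A more economical form of our encoding gives their exponent for queue layouts. This is a supplement, and is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:better}
Under the hypotheses of Theorem~\ref{thm:main}, some $\Delta$-regular graph on $n$ vertices has queue-number at least $\frac1{200}\sqrt{\Delta}\,n^{1/2-1/(2\Delta-2)}$.
\end{theorem}

For comparison, $O(\sqrt{\Delta n})$ queues always suffice \cite{HLR,DW}. For cubic graphs this upper bound is $O(n^{1/2})$, while Theorems~\ref{thm:main} and~\ref{thm:better} give $\Omega(n^{1/6})$ and $\Omega(n^{1/4})$ respectively.

\section{Proof of Theorem~\ref{thm:main}}

Like Wood \cite{Wood}, who followed Bar\'at, Matou\v{s}ek and Wood \cite{BMW}, we compare the number of regular graphs with the number of layouts. To get many regular graphs we use lifts of $K_{\Delta+1}$, a standard construction; see \cite{AL}.

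\begin{lemma}
\label{lem:regular}
Under the hypotheses of Theorem~\ref{thm:main}, there are at least $\bfrac{n}{4\Delta}^{\Delta n/2}$ labelled $\Delta$-regular $n$-vertex graphs.
\end{lemma}

\begin{proof}
Write $n=(\Delta+1)t+q$ with $\Delta<q\leq2\Delta+1$. Then $\Delta q$ is even. Put a fixed $\Delta$-regular graph on $q$ of the vertices: arrange them in a circle, and join each to the nearest $\lfloor\Delta/2\rfloor$ vertices on either side, and also to the opposite vertex if $\Delta$ is odd.

Fix a partition of the other vertices into $\Delta+1$ sets of size $t$, and join every two of these sets by an arbitrary perfect matching. This gives
\[
(t!)^{\Delta(\Delta+1)/2}\geq(t/\e)^{\Delta(n-q)/2}=\left((t/\e)^{1-q/n}\right)^{\Delta n/2}
\]
distinct simple $\Delta$-regular graphs. Since $q$ is bounded, $(t/\e)^{1-q/n}\sim\frac{n}{\e(\Delta+1)}$ as $n\to\infty$. The lemma follows because $\e(\Delta+1)<4\Delta$ for $\Delta\geq3$.
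\end{proof}

The next lemma is just the first-in-first-out rule that gives queues their name \cite{HR}. For matchings, it is the familiar fact that a non-nesting matching is determined by its sets of left and right ends; see \cite{CDDSY}.

\begin{lemma}
\label{lem:fifo}
List the left ends of the edges of a queue in non-decreasing order, with multiplicity, and do the same for the right ends. Then the edges of the queue are obtained by joining the $j$-th entries of the two lists, for each $j$.
\end{lemma}

\begin{proof}
Sort the edges by their left ends, breaking ties by their right ends. If $e$ comes before $f$ and $r(f)\prec r(e)$, then there was no tie, so $e$ and $f$ are nested. Hence the right ends are sorted as well.
\end{proof}

We use this as in the classical proof that at most $k^{2n}$ permutations of length $n$ are unions of $k$ increasing subsequences; see \cite{Bona}.

\begin{lemma}
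\label{lem:count}
At most $n!\binom{2k+\Delta-1}{\Delta}^n$ labelled $\Delta$-regular $n$-vertex graphs have a $k$-queue layout.
\end{lemma}

\begin{proof}
For each $i$ and each edge in the queue $E_i$, give a symbol $L_i$ to its left end and a symbol $R_i$ to its right end. Every vertex receives a multiset of $\Delta$ symbols from an alphabet of size $2k$, and there are $\binom{2k+\Delta-1}{\Delta}$ such multisets. By Lemma~\ref{lem:fifo}, the vertex order and these $n$ multisets determine every $E_i$, and hence the graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k$ be the largest queue-number of a $\Delta$-regular graph on $n$ vertices. Lemmas~\ref{lem:regular} and~\ref{lem:count} give
\[
\bfrac{n}{4\Delta}^{\Delta n/2}
\leq n!\bfrac{(2k+\Delta)^\Delta}{\Delta!}^{n}
\leq n^n\bfrac{\e(2k+\Delta)}{\Delta}^{\Delta n}.
\]
Taking $(\Delta n)$-th roots yields $k\geq\frac1{4\e}\sqrt{\Delta}\,n^{1/2-1/\Delta}-\frac\Delta2$. This proves the theorem for large $n$, since $4\e<11$ and $\frac12-\frac1\Delta>0$.
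\end{proof}

\section{Proof of Theorem~\ref{thm:better}}

The lists in Lemma~\ref{lem:fifo} determine the graph even if the vertex order is forgotten. We can therefore save part of the factor $n!$ in Lemma~\ref{lem:count} by recording the order only approximately.

\begin{lemma}
\label{lem:blocks}
For every integer $s$ with $1\leq s\leq n$, at most $(2n/s)^n(3\e s)^{\Delta n}$ labelled $\Delta$-regular $n$-vertex graphs have a $\Delta s$-queue layout.
\end{lemma}

\begin{proof}
Fix a $\Delta s$-queue layout of each such graph, and form the $2\Delta s$ lists of Lemma~\ref{lem:fifo}, writing each vertex by its label. Each vertex $v$ occurs $\Delta$ times in all. Replace its occurrences by $(v,1),\dots,(v,\Delta)$ in any order, and call the resulting sequence of lists a \emph{table}. Each graph yields $(\Delta!)^n\geq(\Delta/\e)^{\Delta n}$ tables, and each table determines its graph. So it suffices to show that there are at most $(2n/s)^n(3\Delta s)^{\Delta n}$ tables.

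Cut the vertex order into $\lceil n/s\rceil\leq2n/s$ intervals of at most $s$ vertices, numbered from left to right. To describe a table, first give the number of the interval containing each vertex. There are at most $(2n/s)^n$ possibilities. Then insert the $\Delta n$ entries $(v,j)$ into initially empty lists, interval by interval, and in lexicographic order of $(v,j)$ within each interval. The lists are sorted by $\prec$, so a new entry follows all the entries of its list that come from earlier intervals. It therefore goes either at the end of one of the $2\Delta s$ lists, or immediately before one of the fewer than $\Delta s$ entries already inserted from its own interval. Thus each insertion has at most $3\Delta s$ possibilities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:better}]
Define $k$ as in the proof of Theorem~\ref{thm:main}, and put $s=\lceil k/\Delta\rceil$. Since $1\leq k\leq\Delta n/2$, we have $1\leq s\leq n$. Lemmas~\ref{lem:regular} and~\ref{lem:blocks} give $\bfrac{n}{4\Delta}^{\Delta/2}\leq2n(3\e)^\Delta s^{\Delta-1}$. Hence
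\[
(n/\Delta)^{\Delta/2-1}\leq2\Delta(6\e)^\Delta s^{\Delta-1}\leq(12\e)^\Delta s^{\Delta-1}\leq(190s)^{\Delta-1},
\]
where the last step uses $\Delta\leq\frac32(\Delta-1)$ and $(12\e)^{3/2}<190$. So $s\geq\frac1{190}(n/\Delta)^\alpha$, where $\alpha=\frac12-\frac1{2\Delta-2}$. It follows that $k>\Delta(s-1)\geq\frac1{190}\sqrt\Delta\,n^\alpha-\Delta$, which exceeds $\frac1{200}\sqrt\Delta\,n^\alpha$ for large $n$.
\end{proof}

\end{document}
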